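# Non-inner automorphisms of clone lattices over finite sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every permutation of a set induces an automorphism of the lattice of clones on that set, and such automorphisms are called inner. We show that on every sufficiently large finite set the clone lattice has an automorphism which is not inner. It is an involution which fixes all minimal clones and all maximal clones. Moreover, on a large set of size $n$ the automorphism group of the clone lattice contains an elementary Abelian 2-group of rank at least $2^{n^{1/3}}$ in which only the identity is inner.

**MSC classes:** 08A40, 03B50, 06B05.

## 1 Introduction

### 1.1 Motivation

A clone on a set $X$ is a set of finitary operations on $X$ which contains the projections and is closed under composition. Ordered by inclusion, the clones form a lattice $\mathrm{Cl}(X)$. For $|X|=2$ this lattice is countable, and Post [9] described it completely. For finite $X$ with at least three elements it has the size of the continuum [14] and satisfies no non-trivial lattice identity [2]. Much of what is known concerns its two ends: Rosenberg determined the maximal clones [10] and divided the minimal clones into five types [11]. The abstract structure of clone lattices is surveyed in [3] and, with an emphasis on infinite sets, in [4].

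Conjugation by a permutation of $X$ sends clones to clones, and so gives an automorphism of $\mathrm{Cl}(X)$. These automorphisms are called **inner**.

**Question 1.** Is every automorphism of $\mathrm{Cl}(X)$ inner?

If one retains composition, rather than just the inclusion order, the analogous question has a positive answer: Mal'cev [8] showed that the automorphisms of the algebra of all operations are inner. As far as we know, Question 1 was open for every finite set with at least three elements.

### 1.2 Main results

We answer Question 1 negatively for all but finitely many finite cardinalities.

**Theorem A.** *For every sufficiently large finite set $X$, the lattice $\mathrm{Cl}(X)$ has an automorphism of order two which is not inner. It fixes every minimal clone, every maximal clone, every idempotent clone and every essentially unary clone.*

In fact, the inner automorphisms are a vanishing fraction of all automorphisms.

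**Theorem B.** *For every sufficiently large finite set $X$ of size $n$, the group $\mathrm{Aut}(\mathrm{Cl}(X))$ contains an elementary Abelian 2-group of rank at least $2^{n^{1/3}}$ in which only the identity is inner.*

The bound on $|X|$ given by the proof is effective but enormous. We do not settle Question 1 for small sets, and we do not treat infinite ones.

### 1.3 Preliminaries

We write $\langle\mathcal M\rangle$ for the clone generated by $\mathcal M$. An operation is applied to a matrix row by row. It is a **polymorphism** of $\rho\subseteq X^m$ if it sends every matrix with columns in $\rho$ to a tuple in $\rho$. The polymorphisms of $\rho$ form a clone $\mathrm{Pol}(\rho)$. We use two classical results.

**Fact 1.1** (Webb [13]). *Let $Q=\{0,\dots,q-1\}$ with $q\ge2$. The operation $W(a,b)=\max(a,b)+1 \bmod q$ generates all operations on $Q$.*

**Fact 1.2** (Baker and Pixley [1]). *Let $\nu$ be an $(m+1)$-ary operation on a set $B$, where $m\geq 2$, which returns $b$ whenever at least $m$ of its arguments equal $b$. Let $Y$ be finite and let $R\subseteq B^Y$ be closed under $\nu$. If $r\in B^Y$ agrees on each set of at most $m$ points with some member of $R$, then $r\in R$.*

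**Corollary 1.3.** *An operation $h\colon Q^N\to Q$ which commutes with $W$ is a projection.*

*Proof.* By Fact 1.1, $h$ commutes with all operations. In particular $h(0,\dots,0)=0$. Apply $h$ to the matrix whose rows list $Q^N$. If the result is not a column of this matrix, then some operation sends every column to $0$ and the result to $1$. This gives $h(0,\dots,0)=1$, a contradiction. ∎

### 1.4 Automorphisms via exchangeable operations

Our automorphism exchanges two operations $f_0$ and $f_1$ which differ at exactly two tuples. The following theorem lists the properties that make the exchange possible.

**Theorem C** (Exchange theorem). *Let $X$ be a sufficiently large finite set. There are a subset $J\subsetneq X$, a relation $\rho$ on $X$, and operations $f_0,f_1\in\mathrm{Pol}(\rho)$ with the following properties. Let $\mathcal J$ be the set of $J$-valued polymorphisms of $\rho$, and let $\varepsilon\in\{0,1\}$.*

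1. *$f_{1-\varepsilon}\notin\langle\mathcal J,f_\varepsilon\rangle$.*
2. *If $h$ is any operation outside $\mathcal J\cup\langle f_\varepsilon\rangle$, then $f_{1-\varepsilon}\in\langle f_\varepsilon,h\rangle$.*
3. *If $h\in\langle f_\varepsilon\rangle\setminus\mathcal J$, then $f_\varepsilon\in\langle h\rangle$ or $h\in\langle f_{1-\varepsilon}\rangle$.*
4. *$\langle\mathcal M,f_0\rangle\cap\mathcal J=\langle\mathcal M,f_1\rangle\cap\mathcal J$ for every $\mathcal M\subseteq\mathcal J$.*

*Moreover, $f_\varepsilon$ is neither surjective nor essentially unary, and it generates a constant operation.*

*Proof of Theorem A.* Let $\mathfrak K_\varepsilon$ be the set of clones which contain $f_\varepsilon$ but not $f_{1-\varepsilon}$. Define
$$
\Phi(\mathcal D)=\begin{cases}\langle\mathcal D\cap\mathcal J,\ f_{1-\varepsilon}\rangle&\text{if }\mathcal D\in\mathfrak K_\varepsilon,\\ \mathcal D&\text{if }\mathcal D\notin\mathfrak K_0\cup\mathfrak K_1.\end{cases}
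$$
Let $\mathcal D\in\mathfrak K_\varepsilon$. By (2), $\mathcal D\subseteq\mathcal J\cup\langle f_\varepsilon\rangle$, so $\mathcal D=\langle\mathcal D\cap\mathcal J,f_\varepsilon\rangle$. By (1), $\Phi(\mathcal D)\in\mathfrak K_{1-\varepsilon}$, and by (4), $\Phi(\mathcal D)\cap\mathcal J=\mathcal D\cap\mathcal J$. Hence $\Phi^2$ is the identity, while $\Phi$ moves $\langle f_0\rangle$.

Let $\mathcal D\subseteq\mathcal E$. If both clones are fixed, or both lie in the same $\mathfrak K_\varepsilon$, then clearly $\Phi(\mathcal D)\subseteq\Phi(\mathcal E)$. Two cases remain.

- If $\mathcal D\in\mathfrak K_\varepsilon$ and $\mathcal E$ is fixed, then $\mathcal E$ contains both $f_0$ and $f_1$, so $\Phi(\mathcal D)\subseteq\mathcal E$.
- If $\mathcal D$ is fixed and $\mathcal E\in\mathfrak K_\varepsilon$, then $f_\varepsilon\notin\mathcal D$. By (2) and (3), every member of $\mathcal D$ lies in $\mathcal E\cap\mathcal J$ or in $\langle f_{1-\varepsilon}\rangle$. So $\mathcal D\subseteq\Phi(\mathcal E)$.

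Thus $\Phi$ is an order-preserving involution, and therefore a lattice automorphism.

A clone moved by $\Phi$ contains a constant operation and an operation which is not essentially unary. So it is not minimal, idempotent or essentially unary. It consists of projections and non-surjective operations, so it lies properly inside Słupecki's proper clone of all essentially unary or non-surjective operations [12]. Hence it is not maximal.

Finally, $\Phi$ fixes the clone generated by each constant operation, and the identity is the only inner automorphism which does so. ∎

The rest of the paper proves Theorem C. In Section 2 we construct $f_0$, $f_1$ and $\rho$. In Section 3 we show that every polymorphism of $\rho$ is a projection, is $J$-valued, or has essentially the same shape as $f_0$. In Section 4 we show that operations of this shape can detect every violation of $\rho$. Section 5 combines these results, and Section 6 proves Theorem B.

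Several ingredients have familiar ancestors. Clones controlled by the ranges of their operations go back to Słupecki [12]; see also Haddad and Rosenberg [5]. Preserving a relation with a single forbidden tuple by a threshold operation is the mechanism behind the infinite chains in Post's lattice [9]. In Section 3 we use Corollary 1.3 in the way dictatorship tests are used in probabilistically checkable proofs (cf. [6]). Storing several values in one element, and shifting them cyclically, is the standard device of matrix powers (cf. [7]).

## 2 Two operations and a relation

In this section we define $f_0$, $f_1$ and $\rho$. The operations contain a list of tests for non-membership in $\rho$, while $\rho$ records values of the operations. To avoid circularity we first work with an arbitrary list of tests. We then choose the list in Lemma 2.4 by conditions which do not refer to it.

### 2.1 The base set

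Fix the absolute constants
$$m=37,\qquad d=m^m,\qquad q_0=(m+1)^{m!}.$$
Let $I=\{1,\dots,m\}$ be the set of **rows**. Row $m$ is the **data row**. The other rows are **code rows**, divided into six **blocks** of six rows each. We write $(b,r)$ for row $6(b-1)+r$, where $1\le b,r\le6$.

Write $i\sim j$ if $i=j$ or $\{i,j\}=\{(b,5),(b,6)\}$ for some $b$. Let $\sigma$ be the transposition of $(1,5)$ and $(1,6)$, and let $\sigma'$ be the transposition of $(2,5)$ and $(2,6)$. Put $\Pi=\mathrm{Sym}(I)\setminus\{\mathrm{id}\}$ and $B=\{0\}\cup I$. Permutations of $I$ act on $B$ by fixing $0$.

Let $n=|X|$ be large, let $q=\lceil n^{1/3}\rceil\geq q_0$, and put $Q=\{0,\dots,q-1\}$ and $Q_0=\{0,\dots,q_0-1\}$. We partition $X$ into three sets $J$, $T$ and $L$.

- The set $J$ is $B^\Pi\times Q$. An element $x\in J$ has **registers** $x(\pi)\in B$ for $\pi\in\Pi$, and a **label** $|x|\in Q$. We write $\mathbf 0$ for the element of $J$ whose registers and label are all $0$. For $x\notin J$ we set $x(\pi)=0$ and $|x|=0$.
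- The set $T$ consists of the **tags**. These are $t_b(a)$ for $b\le4$ and $a\in Q$; $t_5(a_5,\dots,a_d)$ for $a_5,\dots,a_d\in Q_0$; and $t_6(a)$ for $a\in Q\cup\{*\}$.
- The set $L$ consists of the **letters**, which are of three kinds.
  - The **block letters** are $\ell_b(a)$ for $b\le4$ and $a\in Q$; $\ell_5(a)$ for $a\in Q_0$; and $\ell_6(a,u)$ for $a,u\in Q$.
  - The **markers** are $\omega_{s,i}$ for $1\le s\le d$ and $i<m$. Here $\omega_{s,i}=\omega_{s',j}$ exactly when $s=s'$ and $i\sim j$.
  - All remaining elements of $X$ are **padding letters**.

Only $O(q^2)$ elements are not padding letters, so for large $n$ there are at least $q^2$ padding letters. We also put $\omega_{s,m}=t_1(s)$ and $\omega_s=(\omega_{s,i})_{i\in I}\in X^m$. Let $\psi(x)=a$ if $x$ is a block letter $\ell_b(a)$ or $\ell_6(a,u)$, and let $\psi(x)=*$ otherwise.

Number the elements of $X$ from $0$ to $n-1$, starting with the padding letters and continuing with the other letters. Let $x[1],\dots,x[4]$ be the base-$q$ digits of the number of $x$, least significant first. Note that $x[4]=0$.

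Fix a surjection $\mathrm{cl}\colon X\to Q_0^4$ such that:

- $\mathrm{cl}(x)$ determines whether $x\in J$, the registers of $x$, whether $x$ is a block letter, and if so its block;
- each $\ell_5(a)$ and each $\omega_{s,i}$, including $i=m$, is alone in its fibre.

Such a map exists because these requirements define a partition of $X$ into fewer than $q_0^4$ classes, and $q_0^4\leq n$ for large $n$.

We extend each quadruple $a\in Q^4$ to six entries by $a_5=a_6=W(a_1,a_2)$. This applies in particular to the digits of $x$. We do the same for $Q_0^4$, using Webb's operation on $Q_0$. We also set $*[r]=*$.

Let $\Gamma=Q^4$. For $\gamma\in\Gamma$, let $v(\gamma)$ be the element with digits $(\gamma_1,\gamma_2,\gamma_3,0)$, provided it exists and is not of the form $\ell_6(a,u)$ with $u\ne\gamma_4$. Otherwise let $v(\gamma)=\mathbf 0$. Then:

> (V) The map $v$ is onto $X$. If $v(\gamma)=\ell_6(a,u)$, then $\gamma_4=u$. Every element which is not a letter of block 6 has a preimage with any prescribed $\gamma_4$.

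Define $c_\gamma\in X^m$ by the following table.

| row | $(b,r)$ with $b\le4$ | $(5,r)$ | $(6,r)$ | $m$ |
|---|---|---|---|---|
| entry | $\ell_b(\gamma_r)$ | $\ell_5(\mathrm{cl}(v(\gamma))_r)$ | $\ell_6(v(\gamma)[r],\gamma_4)$ | $v(\gamma)$ |

Let $D=\{1,\dots,d\}\sqcup\Gamma$. We call $1,\dots,d$ the **control** positions. Consider the matrix with columns $\omega_s$ for $s\le d$ and $c_\gamma$ for $\gamma\in\Gamma$, and let $p^i\in X^D$ be its $i$-th row. We record three properties of this matrix.

- Its columns are distinct, and $p^i=p^j$ exactly when $i\sim j$.
- For $i<m$, the row $p^i$ consists of letters. The row $p^m$ contains every element of $X$ at a position in $\Gamma$.
- Every $p^i$ has at least three different entries at the positions in $\Gamma$.

Finally, for $i\in B$ let $\zeta_i\in J$ have label $0$ and registers $\zeta_i(\pi)=\pi(i)$. Let $\eta_i$ be obtained from $\zeta_i$ by setting register $\sigma$ to $0$. Then $\zeta_0=\eta_0=\mathbf 0$, and $\eta_0,\dots,\eta_m$ are distinct.

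### 2.2 The operations

A **test** is an $m$-tuple $Z=(Z_i)_{i\in I}$ of binary relations on $X$. A pair $(y,w)$ of tuples in $X^m$ **passes** $Z$ if $(y_i,w_i)\in Z_i$ for all $i$. For now, let $Z^1,\dots,Z^d$ be arbitrary tests.

Let $\nu\colon B^{m+1}\to B$ return $b$ if at least $m$ arguments equal $b$, and $0$ if there is no such $b$. Fix a cyclic permutation $\pi\mapsto\pi^+$ of $\Pi$. Fix also distinct positions $s(\pi,j)\in\{6,\dots,d\}$ for $\pi\in\Pi$ and $0\le j\le m$.

We define $S\colon X^d\to J$ in two cases.

- **Copy mode: $x_5\in J$.** The label of $S(x)$ is $W(|x_1|,|x_2|)$ if $x_2=x_3$. It is $x_1[r]$ if $x_2\ne x_3$ and $|x_2|=r\in\{1,2,3\}$, and it is $0$ otherwise. If $|x_4|\neq0$, all registers are $0$. If $|x_4|=0$, then
$$S(x)(\pi)=\nu\big(x_{s(\pi,0)}(\pi^+),\dots,x_{s(\pi,m)}(\pi^+)\big).$$
- **Test mode: $x_5\notin J$.** The label is $0$. If $x_5$ is an entry of $\omega_\lambda$, $|x_3|=i\in I$ and $(x_1,x_2)\in Z^\lambda_i$, then all registers equal $i$. Otherwise all registers are $0$.

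**Definition 2.1.** The **frame** $F\colon X^D\to T\cup J$ is given by four disjoint cases.

1. If $x_s=\ell_b(a_s)$ for all $s\le d$, where $b\le4$, then $F(x)=t_b(a_b)$.
2. If $x_s=\ell_5(a_s)$ for all $s\le d$, then $F(x)=t_5(a_5,\dots,a_d)$.
3. If $x_1,\dots,x_d$ are block letters and $x_s=\ell_6(a_s,u_s)$ for $s\le4$, then $F(x)=t_6(\psi(x_\alpha))$, where $\alpha=(u_1,\dots,u_4)\in\Gamma$.
4. Otherwise, $F(x)=S(x_1,\dots,x_d)$.

We call $(p^i,\zeta_i)$, for $i\in I$, the $i$-th **special tuple**. For $\varepsilon\in\{0,1\}$ we set
$$
f_\varepsilon(x,z)=\begin{cases}\eta_{\sigma^\varepsilon(i)}&\text{if }(x,z)=(p^i,\zeta_i)\text{ for some }i\in I,\\ F(x)&\text{otherwise.}\end{cases}
$$

The value $F(x)$ depends on $x_5,\dots,x_d$ only through $\mathrm{cl}$. If $x$ agrees with some $p^i$ on the control positions, then $F(x)=\mathbf 0$. Every tag is the value of $F$ at some tuple of letters.

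### 2.3 The relation

Take parameters $\gamma^1,\dots,\gamma^d\in\Gamma$ and $\xi\in X\cup\{*\}$. Their **address** is $\alpha=(\gamma^1_4,\gamma^2_4,\gamma^3_4,\gamma^4_4)\in\Gamma$. A **tag tuple** with these parameters has the following entries in the code rows.

| row | $(b,r)$ with $b\le4$ | $(5,r)$ | $(6,r)$ |
|---|---|---|---|
| entry | $t_b(\gamma^b_r)$ | $t_5\big(\mathrm{cl}(v(\gamma^5))_r,\dots,\mathrm{cl}(v(\gamma^d))_r\big)$ | $t_6(\xi[r])$ |

Its entry in the data row is one of the following.

- The **regular value** $F(x)$. Here $x_s=v(\gamma^s)$ for $s\le d$, and $x_\alpha=\xi$, or $x_\alpha=\mathbf 0$ if $\xi=*$. By (V), the other entries of $x$ do not matter.
- An **exceptional value** $\eta_i$ with $i\in I$. This is allowed when $v(\gamma^s)=\omega_{s,i}$ for all $s\le d$ and, in addition,
$$\xi=p^i_\alpha,\qquad\text{or}\qquad \xi=*\ \text{ and }\ p^i_\alpha\notin L.\tag{E}$$

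The code rows of a tag tuple determine $\gamma^1,\dots,\gamma^4$, the values $\mathrm{cl}(v(\gamma^s))$, and $\xi$. Hence they determine the regular value and the allowed exceptional values.

**Definition 2.2.** The relation $\rho\subseteq X^m$ consists of:

- the tuples $w\in J^m$ for which there is no $\pi\in\Pi$ with $w_i(\pi)=i$ for all $i\in I$;
- the tuples $\omega_s$ and $c_\gamma$;
- all tag tuples.

Among the tuples of $\rho$, only the $c_\gamma$ contain block letters, and only the $c_\gamma$ have a letter in the data row. A tuple in $\rho\setminus J^m$ has no entry from $J$ in any code row. If a tuple of $\rho$ has an entry of $\omega_s$ in row $(2,1)$, then it equals $\omega_s$. Note also that $(\zeta_i)_{i\in I}\in\rho$.

**Lemma 2.3.** *Take a matrix with columns in $\rho$, indexed by $D$, whose control columns are $c_{\gamma^1},\dots,c_{\gamma^d}$. Let $\alpha$ be their address. Put $\xi=v(\gamma)$ if column $\alpha$ is some $c_\gamma$, and $\xi=*$ otherwise. Then $F$ sends the matrix to the tag tuple with these parameters and the regular value. If the data row of the matrix is $p^i$, then the exceptional value $\eta_j$ is allowed for every $j\sim i$.*

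*Proof.* In the code rows this follows from cases (1)–(3) of Definition 2.1. If $\xi=*$, then the data entry of column $\alpha$ is not a letter, so $\psi$ sends it to $*$. This gives the regular value, and also (E) when the data row is $p^i$. ∎

### 2.4 The choice of tests

**Lemma 2.4.** *The tests $Z^1,\dots,Z^d$ can be chosen so that:*

1. *no pair of tuples from $\rho$ passes any of them;*
2. *for every $w\notin\rho$ there is $y\in\rho\setminus J^m$ such that $(y,w)$ passes one of them;*
3. *for each $i\in I$ they include the test with $Z_i=\emptyset$ and $Z_j=X^2$ for $j\ne i$;*
4. *for each permutation $\pi$ with $\pi(i)\not\sim i$ for some $i$, they include the test "$w_i=\omega_{1,\pi(i)}$ for all $i$".*

*Proof.* Call $w$ **$i$-ready** if it has the entry $t_b(\omega_{b,i}[r])$ in row $(b,r)$ for all $b\le4$ and $r\le3$, and the entry $t_5(\mathrm{cl}(\omega_{5,i})_r,\dots,\mathrm{cl}(\omega_{d,i})_r)$ in row $(5,r)$ for all $r\le4$. This prescribes sixteen entries. A tag tuple is $i$-ready exactly when $v(\gamma^s)=\omega_{s,i}$ for all $s$.

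Besides the tests in (3) and (4), we take tests expressing the following conditions on $(y,w)$.

- (a) For some $\pi\in\Pi$, $w_i(\pi)=i$ for all $i$.
- (b) $w_1\in J$ and $w\notin J^m$.
- (c) $w_1\notin J$, and $w_1$ is not of the form $\omega_{s,1}$, $\ell_1(a)$ or $t_1(a)$.
- (d) $y_1=w_1$ is a marker, and $y\ne w$.
- (e) $w_1$ is a letter of block 1, and one of $w_2,w_3,w_4$ is not.
- (f) $w_1$ is a letter of block 1, the tuples agree in rows $1,\dots,4$, and $y\ne w$.
- (g) $w_1$ is a tag, and one of the following holds: some code row of $w$ does not contain a tag of its own block; block 6 contains both $t_6(*)$ and another tag; the first four rows of block 6 spell a number which is at least $n$.
- (h) $w_1$ is a tag, and the tuples agree in all rows $(b,r)$ with $r\le4$ but differ in some code row.
- (i) $w_1$ is a tag, $w$ is not $i$-ready for any $i$, and the tuples differ exactly in the data row.
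- (j) For some $i$, $w$ is $i$-ready and $w_m\notin\{\mathbf 0\}\cup\{\eta_j:j\sim i\}$.
- (k) For some $i$, both tuples are $i$-ready, they agree on blocks $1,\dots,5$, and $y_m=w_m=\eta_i$. In addition, either their sixth blocks differ and neither contains $t_6(*)$, or the first four rows of block 6 of $y$ spell a letter while $w$ has $t_6(*)$ there.

Each condition is a disjunction of tests. A comparison of a four-digit number with a fixed bound needs four tests, according to the most significant digit at which the two differ. This covers "spells a letter", since the letters come first in our numbering. Conditions (a) and (4) need at most $m!$ tests each, condition (i) needs at most $16^m$, and all the others together need fewer than $m^3$. The total is less than $d$, and we fill the list with empty tests. None of these conditions refers to $S$ or $\rho$, so the choice is not circular.

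We prove (1). The test in (3) is never passed. The tuple in (4) has markers $\omega_{1,j}$ in code rows but differs from $\omega_1$, so it is not in $\rho$. For (a)–(h) the claim is immediate from Definition 2.2. For (i), both tuples would be tag tuples with the same code rows and the regular value. For (j), the regular value of an $i$-ready tag tuple is $\mathbf 0$, and only the $\eta_j$ with $j\sim i$ can be exceptional values. For (k), the two tuples would have the same address and would both satisfy (E), which excludes either alternative.

We prove (2). Let $w\notin\rho$. When a condition does not mention $y$, any $y$ will do. If $w_1\in J$, then (a) or (b) applies. If $w_1=\omega_{s,1}$, then (d) applies with $y=\omega_s$. If $w_1$ is a letter of block 1, then (e) applies, or (f) applies with a suitable $y=c_\gamma$. By (c), we may now assume that $w_1$ is a tag, and we may also assume that (g) fails.

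Since $\mathrm{cl}\circ v$ is surjective, some tag tuple $y$ with the regular value agrees with $w$ in all rows $(b,r)$ with $r\le4$. Unless (h) applies, $y$ and $w$ differ exactly in the data row. Unless (i) or (j) applies, there is then an $i$ such that $w$ is $i$-ready and $w_m=\eta_i$. As $w\notin\rho$, condition (E) fails. Change the parameter $\xi$ of $y$ to $p^i_\alpha$ and its data entry to $\eta_i$. The new tuple is a tag tuple, and together with $w$ it satisfies (k). ∎

From now on the tests are those of Lemma 2.4.

**Proposition 2.5.** *Both $f_0$ and $f_1$ are polymorphisms of $\rho$.*

*Proof.* Apply $f_\varepsilon$ to a matrix with columns in $\rho$, and let $w$ be the result. If all control columns are of the form $c_\gamma$, then no code row is special, and $w$ is a tag tuple by Lemma 2.3.

Otherwise some control column contains no block letter, so $w\in J^m$. Suppose that $w_i(\pi)=i$ for all $i$, where $\pi\in\Pi$.

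Assume first that no row is special. If column 5 lies in $J^m$, then all rows are in copy mode. In each row $i$, at most one of the $m+1$ columns $s(\pi,j)$ has register $\pi^+$ different from $i$. So one of these columns has register $\pi^+$ equal to $i$ in every row $i$, and it is not in $\rho$. If column 5 does not lie in $J^m$, then row $(2,1)$ is in test mode. Its output has a non-zero register, so column 5 is some $\omega_\lambda$. Then all rows are in test mode, and the first two columns pass $Z^\lambda$. This contradicts Lemma 2.4.

Assume now that some row is special. Then columns 3 and 5 are not in $J^m$, so a non-special code row would have output $\mathbf 0$. Hence all code rows are special. Row $(2,1)$ then shows that the control columns are $\omega_1,\dots,\omega_d$. A non-special data row would therefore also have output $\mathbf 0$, so every row is special.

Say row $i$ is the $\kappa(i)$-th special tuple. Then $\pi\ne\sigma$ and $\pi\sigma^\varepsilon\kappa=\mathrm{id}$. Thus $\kappa$ is a permutation, and $\kappa\neq\mathrm{id}$ because $\pi\notin\{\mathrm{id},\sigma\}$. The last column $(\zeta_{\kappa(i)})_i$ has register $\kappa^{-1}$ equal to $i$ in every row $i$, a contradiction. ∎

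## 3 The polymorphisms of $\rho$

The main result of this section is Theorem 3.2, which divides the polymorphisms of $\rho$ into three kinds. The first five blocks force a polymorphism which outputs a tag to read its control entries from fixed variables. The sixth block does the same for the positions in $\Gamma$, one address at a time.

**Definition 3.1.** An $N$-ary operation $g\in\mathrm{Pol}(\rho)$ is **framed** if there are a set $\Delta\subseteq\Gamma$ and coordinates $k_s\le N$, for $s\in\{1,\dots,d\}\cup\Delta$, with the following property. For $x\in X^N$ define $\hat x\in X^D$ by $\hat x_s=x_{k_s}$ where $k_s$ is defined, and $\hat x_s=\mathbf 0$ elsewhere. Then for each $x$ one of the following holds.

1. $g(x)=F(\hat x)$.
2. $g(x)=\eta_i$ for some $i\in I$ such that $\hat x$ agrees with $p^i$ on $\{1,\dots,d\}\cup\Delta$, and $p^i_\gamma\notin L$ for all $\gamma\in\Gamma\setminus\Delta$.

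The two cases are exclusive, since $F(\hat x)=\mathbf 0$ in the second. We set $\chi_g(x)=0$ in the first case and $\chi_g(x)=i$ in the second. Each framed operation is considered together with a fixed choice of $\Delta$ and the $k_s$.

A framed operation never outputs a letter. The operations $f_0$ and $f_1$ are framed in the obvious way.

**Theorem 3.2.** *Every polymorphism of $\rho$ is a projection, is $J$-valued, or is framed.*

*Proof.* Let $h\in\mathrm{Pol}(\rho)$ be $N$-ary and not $J$-valued. Call a matrix with $N$ columns a **$\Gamma$-matrix** if all its columns are of the form $c_\gamma$. By (V), every tuple in $X^N$ is the data row of a $\Gamma$-matrix.

The image of a $\Gamma$-matrix under $h$ has one of the following kinds: it lies in $J^m$, it is a particular $\omega_s$, it is some $c_\gamma$, or it is a tag tuple. The kind can be read from row 1 alone, and also from row 2 alone. Given two $\Gamma$-matrices, there is a third which shares row 1 with the first and row 2 with the second. So all images have the same kind.

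They do not lie in $J^m$, because $h$ is not $J$-valued. They do not all equal $\omega_s$ either. Otherwise the data row would show that $h$ is constantly $\omega_{s,m}$, whereas row 1 requires the value $\omega_{s,1}$.

Suppose that all images are of the form $c_\gamma$. Then $h$ induces an operation on the letters of block 1, and rows $(1,1)$, $(1,2)$ and $(1,5)$ show that it commutes with $W$. By Corollary 1.3 it is the projection onto some coordinate $k$. As $c_\gamma$ is determined by its first four entries, $h$ sends each $\Gamma$-matrix to its $k$-th column. The data row shows that $h$ is a projection.

Suppose finally that all images are tag tuples. Apply the same argument to each of the blocks $1,\dots,4$, and to each component of the tags in block 5. For block 5 we use that $\mathrm{cl}\circ v$ is surjective. We obtain coordinates $k_1,\dots,k_d$ with the following property. If $h$ sends a $\Gamma$-matrix with data row $x$ to a tag tuple with parameters $\gamma^1,\dots,\gamma^d,\xi$, then $c_{\gamma^s}$ is column $k_s$ for $s\le4$, and $\mathrm{cl}(v(\gamma^s))=\mathrm{cl}(x_{k_s})$ for $s\ge5$.

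It remains to understand $\xi$. The **profile** of a $\Gamma$-matrix is the vector $u\in Q^N$ which lists the digit $\gamma_4$ of each of its columns $c_\gamma$. The address of its image is $(u_{k_1},\dots,u_{k_4})$. For $u\in Q^N$ define $h_u\colon Q^N\to Q\cup\{*\}$ by
$$h\big(\ell_6(a_1,u_1),\dots,\ell_6(a_N,u_N)\big)=t_6(h_u(a)).$$
For any $a,a'\in Q^N$, there is a $\Gamma$-matrix with profile $u$ whose data entries are padding letters with first digits $a$ and second digits $a'$. Its rows $(6,1)$, $(6,2)$ and $(6,5)$ show that $h_u$ is well defined, and that it is either constantly $*$ or an operation on $Q$ commuting with $W$. Put $k(u)=*$ in the first case. In the second case let $k(u)$ be the coordinate onto which $h_u$ projects. A $\Gamma$-matrix with profile $u$ and data row $x$ then yields $\xi=*$ or $\xi=x_{k(u)}$, respectively.

**Claim.** The value $k(u)$ depends only on the address $(u_{k_1},\dots,u_{k_4})$.

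*Proof of Claim.* Let $u$ and $u'$ give the same address, and let $a\in Q^N$. Put $x_j=\ell_6(a_j,u_j)$ for $j\in\{k_1,\dots,k_4\}$, and $x_j=\ell_1(a_j)$ for all other $j$. By (V), $x$ is the data row of a $\Gamma$-matrix with profile $u$. Since $x$ consists of block letters, no exceptional value is allowed. So $h(x)=t_6(a_{k(u)})$, where $a_*$ means $*$. The same holds with $u'$ in place of $u$. As $a$ is arbitrary, $k(u)=k(u')$. ∎

Let $\Delta$ be the set of addresses $\alpha$ which arise from some $u$ with $k(u)\ne*$, and put $k_\alpha=k(u)$. For every $\Gamma$-matrix with data row $x$, the regular value for its image is now $F(\hat x)$.

Suppose that $h(x)\ne F(\hat x)$. Then $h(x)=\eta_i$ for some $i\in I$, and this value is exceptional for every $\Gamma$-matrix with data row $x$. In particular $x_{k_s}=\omega_{s,i}$ for all $s\le d$. So $k_1,\dots,k_4$ are distinct, and the corresponding entries of $x$ are not letters of block 6. By (V), every address $\alpha\in\Gamma$ arises from a $\Gamma$-matrix with data row $x$. Condition (E) gives $x_{k_\alpha}=p^i_\alpha$ if $\alpha\in\Delta$, and $p^i_\alpha\notin L$ otherwise. Hence $h$ is framed. ∎

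## 4 What a full operation generates

Call a framed operation $g$ **full** if $\chi_g$ takes every value in $I$. In this case $\Delta=\Gamma$, because $p^1$ consists of letters. Moreover the coordinates $k_s$ for $s\in D$ are distinct, because the columns $\omega_s$ and $c_\gamma$ are distinct. Both $f_0$ and $f_1$ are full.

In Lemma 4.1 we show that a full operation can manipulate registers and run the tests. In Lemma 4.2 we show that it produces all of $\rho$ from the special tuples.

For a clone $\mathcal D$, let $R(\mathcal D)$ be the set of all functions $x\mapsto h(x)(\pi)$ with $h\in\mathcal D$ and $\pi\in\Pi$. The **support** of a $B$-valued function is the set on which it is non-zero.

**Lemma 4.1.** *Let $\mathcal D$ be a clone which contains a full operation.*

1. *A $J$-valued operation belongs to $\mathcal D$ if all its registers belong to $R(\mathcal D)$.*
2. *In each arity, $R(\mathcal D)$ is closed under $\nu$ and under changing the values on an arbitrary set to $0$.*
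3. *Let $h,y,w\in\mathcal D$ be $N$-ary, let $\lambda\le d$, and let $r\colon X^N\to B$. Suppose that whenever $r(x)=i\ne0$, the value $h(x)$ is an entry of $\omega_\lambda$ and $(y(x),w(x))\in Z^\lambda_i$. Then $r\in R(\mathcal D)$.*
4. *Let $r\colon X^N\to B$ omit some value in $I$. Suppose that there are coordinates $k_1,\dots,k_d$ such that, on the support of $r$, each $x_{k_s}$ is an entry of $\omega_s$. Then $r\in R(\mathcal D)$.*

*Proof.* Let $g\in\mathcal D$ be full. It outputs no letters, and it sends tuples without letters into $J$. So the operation $x\mapsto g(x,\dots,x)$, composed with itself, is $J$-valued. Moreover,
$$S(h_1,\dots,h_d)\in\mathcal D\quad\text{whenever }h_1,\dots,h_d\in\mathcal D\text{ and }h_3\text{ is }J\text{-valued}.$$
To see this, substitute $h_s$ at coordinate $k_s$ of $g$, and anything at the other coordinates. As the third control entry lies in $J$, neither a tag nor case (2) of Definition 3.1 can occur.

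For (1) and (2), take $h_1,\dots,h_5$ to be $J$-valued, so that $S$ is in copy mode. Consider the labels of the $N$-ary $J$-valued members of $\mathcal D$, as functions $X^N\to Q$. Taking $h_2=h_3$ shows that this set of functions is closed under $W$. By Fact 1.1 it is closed under all operations on $Q$, so it contains the constants.

Now let $h_2$ have constant label $r\in\{1,2,3\}$, let $h_3$ have label $0$, and replace $h_1$ by a projection. This shows that the set contains the first three digits of every variable. These digits separate the points of $X^N$. Hence every function $X^N\to Q$ is the label of a $J$-valued member of $\mathcal D$.

Putting one operation at all positions $s(\pi,j)$, with $h_4$ of label $0$, shifts its registers cyclically. So each member of $R(\mathcal D)$ occurs in any prescribed register of some member of $\mathcal D$. By filling the positions $s(\pi,j)$ separately, we can therefore make each register of $S(h_1,\dots,h_d)$ equal to $\nu$ of any $m+1$ members of $R(\mathcal D)$, independently for different registers. The label of $h_4$ sets the registers to $0$ on any prescribed set. Taking $h_1=h_2=h_3$ with a suitable label gives any prescribed label, since $W(a,a)=a+1 \bmod q$. This proves (1) and (2).

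For (3), take $h_1=y$, $h_2=w$, $h_5=h$, and a $J$-valued $h_3$ with label $r$. On the support of $r$, every register of $S(h_1,\dots,h_d)$ equals $r$. Now apply (2).

Statement (4) follows from (3), using a test $Z^\lambda$ from Lemma 2.4(3) and $h(x)=x_{k_\lambda}$. ∎

In particular, the constant operation $\mathbf 0$ belongs to $\langle f_\varepsilon\rangle$, and so does $F(x)=f_\varepsilon(x,\mathbf 0)$.

**Lemma 4.2.** *Let $g$ be full and let $w\in\rho$. Then some $h\in\langle g\rangle$ satisfies $h(p^i,\zeta_i)=w_i$ for all $i\in I$. If $w\notin J^m$, then $h$ can be chosen not to depend on its last variable.*

*Proof.* First let $w\in J^m$. By Lemma 4.1(1), it suffices to realise each register $(w_i(\pi))_i$ on the special tuples. If this register omits a value in $I$, use Lemma 4.1(4). Otherwise it is a non-identity permutation of $I$, and hence it is one of the registers of $(\zeta_i)_i$.

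Now let $\rho_0$ be the set of tuples $(h(p^i))_i$, where $h\in\langle g\rangle$ has variables indexed by $D$. It is closed under $g$ and contains all $\omega_s$ and $c_\gamma$. By Lemma 4.1(1) and (4), it contains the constant tuples in $J^m$. We show that it contains every tag tuple. Fix parameters $\gamma^1,\dots,\gamma^d,\xi$ with address $\alpha$.

For the regular value, apply $g$ to the following matrix. Column $k_s$ is $c_{\gamma^s}$ for $s\le d$. Column $k_\alpha$ is some $c_\gamma$ with $v(\gamma)=\xi$, or $\omega_1$ if $\xi=*$. All other columns are $\omega_1$. Each row has at most two different entries at the coordinates $k_\gamma$ with $\gamma\in\Gamma$, so $\chi_g$ vanishes on it. Lemma 2.3 gives the required tuple. It follows that every element of $J\cup T$ is the data entry of a tuple in $\rho_0$ which is not of the form $c_\gamma$.

For an allowed exceptional value $\eta_i$, choose $x$ with $\chi_g(x)=i$. We build a matrix with data row $x$. Column $k_s$ is again $c_{\gamma^s}$ for $s\le d$. If $\xi=*$, then $p^i_\alpha\notin L$, and we let column $k_\alpha$ be a tuple from the previous paragraph with data entry $p^i_\alpha$. Every remaining column is some $c_\gamma$ with the required data entry. Then $g$ returns $\eta_i$ in the data row. On the code rows $\chi_g$ vanishes, so Lemma 2.3 gives the required entries there. ∎

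## 5 The exchange theorem

In this section we prove Theorem C. We begin by showing that every violation of $\rho$ converts $f_\varepsilon$ into $f_{1-\varepsilon}$. We then compare the framed operations with $f_0$ and $f_1$, and finally turn to the $J$-valued operations.

### 5.1 Operations which violate $\rho$

**Lemma 5.1.** *If $h\notin\mathrm{Pol}(\rho)$, then $f_{1-\varepsilon}\in\langle f_\varepsilon,h\rangle$.*

*Proof.* Put $\mathcal D=\langle f_\varepsilon,h\rangle$. By Lemma 4.2, some member of $\mathcal D$ sends the special tuples to a tuple $w\notin\rho$. By Lemma 2.4 there is $y\in\rho$ such that $(y,w)$ passes some $Z^\lambda$, and by Lemma 4.2 another member of $\mathcal D$ sends the special tuples to $y$. We apply Lemma 4.1(3), with the variable $x_\lambda$ supplying the entries of $\omega_\lambda$. This shows that $R(\mathcal D)$ contains the function which sends $(p^i,\zeta_i)$ to $i$ and everything else to $0$.

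Let $z'$ be the operation which sends $(p^i,\zeta_i)$ to $\zeta_{\sigma(i)}$ and everything else to $\mathbf 0$. Its register $\sigma$ is the function just obtained. For $\pi\ne\sigma$, its register $\pi$ is register $\pi\sigma$ of the last variable, set to $0$ outside the special tuples. So $z'\in\mathcal D$ by Lemma 4.1. Finally, $f_{1-\varepsilon}(x,z)=f_\varepsilon(x,z'(x,z))$. ∎

### 5.2 Framed operations

**Definition 5.2.** A framed operation $g$ has **type $\varepsilon$** if there is a matrix with columns in $\rho$ whose rows $x^1,\dots,x^m$ satisfy $\chi_g(x^i)=\sigma^\varepsilon(i)$ for all $i$.

An operation may have both types or neither.

**Proposition 5.3.** *If a framed operation $g$ has type $\varepsilon$, then $f_\varepsilon\in\langle g\rangle$.*

*Proof.* The operation $g$ is full. In a matrix witnessing its type, column $k_s$ is $\omega_s$ for $s\le d$, and column $k_\gamma$ is $c_\gamma$ for $\gamma\in\Gamma$. Substitute the variable $x_s$ at coordinate $k_s$ of $g$ for each $s\in D$. At every other coordinate, substitute an operation from Lemma 4.2 which produces the corresponding column. We obtain $g'(x,z)\in\langle g\rangle$ with two properties:

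- $g'$ agrees with $f_\varepsilon$ on the special tuples;
- for all $(x,z)$, either $g'(x,z)=F(x)$, or $x=p^j$ and $g'(x,z)=\eta_j$ for some $j\in I$.

We claim that $g'(x,\mathbf 0)=F(x)$ for all $x$. Otherwise $g'(p^j,\mathbf 0)=\eta_j$ for some $j\in I$. Define $w\in J^m$ by
$$w_{\sigma'(j)}=\mathbf 0,\qquad w_i=\zeta_{\sigma^\varepsilon\sigma'(i)}\quad\text{for }i\ne\sigma'(j).$$
Then $w\in\rho$, because it has an entry $\mathbf 0$. Since $\sigma$ and $\sigma'$ preserve the $\sim$-classes, $g'(p^i,w_i)=\eta_{\sigma'(i)}$ for all $i$. Register $\sigma'$ of this value is $i$. This contradicts $g'\in\mathrm{Pol}(\rho)$.

By Lemma 4.1, the clone $\langle g\rangle$ contains the operation $z^*$ which returns $z$ on the special tuples and $\mathbf 0$ elsewhere. By the claim, $f_\varepsilon(x,z)=g'(x,z^*(x,z))$. ∎

**Proposition 5.4.** *If a framed operation $g$ does not have type $1-\varepsilon$, then $g\in\langle f_\varepsilon\rangle$.*

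*Proof.* Put $\mathcal C=\langle f_\varepsilon\rangle$ and $\chi=\chi_g$. If $\chi$ vanishes identically, then $g(x)=F(\hat x)$ and we are done. So assume that it does not.

We first choose operations $h_s\in\mathcal C$ for $s\in D$. Where $k_s$ is defined, let $h_s(x)=x_{k_s}$. Suppose that $\gamma\in\Gamma\setminus\Delta$. Then $\chi$ takes only the values $0$ and $m$, and every position in $\Gamma$ at which $p^m$ has a letter belongs to $\Delta$. In particular, $p^m_\gamma\in J\cup T$.

- If $p^m_\gamma\in J$, let $h_\gamma$ equal $p^m_\gamma$ on the support of $\chi$, and $\mathbf 0$ elsewhere. It lies in $\mathcal C$ by Lemma 4.1(1) and (4).
- If $p^m_\gamma\in T$, write it as the value of $F$ at a tuple of letters. For each letter, some variable $x_{k_\delta}$ with $\delta\in\Delta$ equals that letter throughout the support of $\chi$. Let $h_\gamma$ be $F$ applied to the corresponding variables.

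In both cases $h_\gamma$ outputs no letters. Hence the tuple $h(x)=(h_s(x))_{s\in D}$ satisfies $F(h(x))=F(\hat x)$ everywhere, and $h(x)=p^{\chi(x)}$ on the support of $\chi$. It follows that
$$g(x)=f_\varepsilon\big(h(x),\ \zeta_{\sigma^\varepsilon\chi(x)}\big).$$
By Lemma 4.1(1), it remains to show that $\tau\circ\chi\in R(\mathcal C)$ for every permutation $\tau\ne\sigma^\varepsilon$ of $I$.

By Fact 1.2 and Lemma 4.1(2), it suffices to interpolate $\tau\circ\chi$ on any set of at most $m$ points of its support. If $\tau\circ\chi$ omits a value in $I$ on these points, we use Lemma 4.1(4). Otherwise the points can be listed as $x^1,\dots,x^m$ with $\chi(x^i)=\tau^{-1}(i)$. We need a member of $R(\mathcal C)$ which sends $x^i$ to $i$. Let $M$ be the matrix with rows $x^1,\dots,x^m$. For each $\lambda\leq d$, its column $k_\lambda$ consists of entries of $\omega_\lambda$, so all tests are available in Lemma 4.1(3).

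Suppose that $\tau^{-1}(i)\not\sim i$ for some $i$. Column $k_1$ of $M$ is $(\omega_{1,\tau^{-1}(i)})_i$. We apply Lemma 4.1(3) with the test from Lemma 2.4(4).

Suppose instead that $\tau^{-1}(i)\sim i$ for all $i$. Then $\Delta=\Gamma$ and $\hat x^i=p^i$ for all $i$. We claim that $M$ has a column $w\notin\rho$. If $\tau=\sigma^{1-\varepsilon}$, this holds because $g$ does not have type $1-\varepsilon$. Otherwise $\tau\notin\{\mathrm{id},\sigma\}$, and register $\tau$ of $g(x^i)=\eta_{\tau^{-1}(i)}$ equals $i$. Then the image of $M$ is not in $\rho$, which again gives the claim.

By Lemma 2.4, there is $y\in\rho\setminus J^m$ such that $(y,w)$ passes one of the tests. By Lemma 4.2, there is $h'\in\mathcal C$ with $y_i=h'(p^i)=h'(\hat x^i)$ for all $i$. Lemma 4.1(3) now gives the required function. ∎

### 5.3 The $J$-valued operations

Recall that $\mathcal J$ is the set of $J$-valued polymorphisms of $\rho$.

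**Lemma 5.5.** *We have $f_{1-\varepsilon}\notin\langle\mathcal J,f_\varepsilon\rangle$.*

*Proof.* Suppose otherwise. As $f_{1-\varepsilon}$ is neither a projection nor $J$-valued, the outermost symbol of a term for it is $f_\varepsilon$. So
$$f_{1-\varepsilon}=f_\varepsilon\big((h_s)_{s\in D},h\big)\qquad\text{with }h_s,h\in\mathrm{Pol}(\rho).$$
Evaluate both sides at tuples of letters of block 5. By Definition 2.1, $h_5$ agrees with the variable $x_5$ on these tuples. Thus $h_5$ outputs letters, so by Theorem 3.2 it is a projection, necessarily onto $x_5$.

Now evaluate at $(p^i,\zeta_i)$. Comparing the two sides on letters of block 3 shows in the same way that $h_3=x_3$. Hence the inner tuple has its third and fifth control entries outside $J$, and the frame cannot return an element with a non-zero register. The value is $\eta_{\sigma^{1-\varepsilon}(i)}$, so the inner tuple is special. More precisely, it is the $\sigma(i)$-th special tuple.

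Therefore $h(p^i,\zeta_i)=\zeta_{\sigma(i)}$ for all $i$. Register $\sigma$ of this value is $i$, contradicting $h\in\mathrm{Pol}(\rho)$. ∎

**Lemma 5.6.** *For every $\mathcal M\subseteq\mathcal J$, the clones $\langle\mathcal M,f_0\rangle$ and $\langle\mathcal M,f_1\rangle$ have the same $J$-valued operations.*

*Proof.* For $i\in I$, let $g_i$ be obtained from $f_\varepsilon$ by changing its value at the $i$-th special tuple to $\mathbf 0$. We obtain $g_i$ from $f_\varepsilon$ by substituting for $z$ the operation which returns $z$ at the other special tuples and $\mathbf 0$ elsewhere. So $g_i\in\langle f_\varepsilon\rangle$ by Lemma 4.1. It is framed and has neither type, so $g_i\in\langle f_{1-\varepsilon}\rangle$ by Proposition 5.4.

By Proposition 2.5 and Lemma 4.2, there is also $g_0\in\langle f_{1-\varepsilon}\rangle$ which agrees with $f_\varepsilon$ on all special tuples. At any tuple, at most one of $g_0,\dots,g_m$ differs from $f_\varepsilon$.

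Put $\mathcal D=\langle\mathcal M,f_{1-\varepsilon}\rangle$. We show that the registers of every term over $\mathcal D\cup\{f_\varepsilon\}$ belong to $R(\mathcal D)$, by induction on the number of occurrences of $f_\varepsilon$. If there are none, this is clear. Otherwise choose one occurrence and replace it in turn by $g_0,\dots,g_m$. At any input, at most one of the resulting $m+1$ terms differs from the original term. So each register of the original term is $\nu$ of the corresponding registers of the new terms. It lies in $R(\mathcal D)$ by the induction hypothesis and Lemma 4.1(2).

By Lemma 4.1(1), every $J$-valued member of $\langle\mathcal M,f_\varepsilon\rangle$ lies in $\mathcal D$. This holds for both values of $\varepsilon$. ∎

*Proof of Theorem C.* We have $f_0,f_1\in\mathrm{Pol}(\rho)$ by Proposition 2.5. Statements (1) and (4) follow from Lemmas 5.5 and 5.6.

For (2), let $h\notin\mathcal J\cup\langle f_\varepsilon\rangle$. If $h\notin\mathrm{Pol}(\rho)$, apply Lemma 5.1. Otherwise $h$ is framed by Theorem 3.2. It has type $1-\varepsilon$ by Proposition 5.4, so it generates $f_{1-\varepsilon}$ by Proposition 5.3.

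For (3), we may assume that $h$ is not a projection, so it is framed. If it has type $\varepsilon$, then it generates $f_\varepsilon$ by Proposition 5.3. If not, then it lies in $\langle f_{1-\varepsilon}\rangle$ by Proposition 5.4.

Finally, $f_\varepsilon$ outputs no letters, depends on both $x_1$ and $x_2$, and generates the constant operation $\mathbf 0$. ∎

## 6 Many non-inner automorphisms

We conclude by showing that many conjugates of the automorphism $\Phi$ from Subsection 1.4 move disjoint sets of clones.

*Proof of Theorem B.* For a clone $\mathcal D$, let $\mathrm{ran}(\mathcal D)$ be the union of the ranges of those members of $\mathcal D$ which are not projections. Suppose that $\Phi$ moves $\mathcal D$. Then $\langle f_\varepsilon\rangle\subseteq\mathcal D\subseteq\mathcal J\cup\langle f_\varepsilon\rangle$ for some $\varepsilon$, so $\mathrm{ran}(\mathcal D)\subseteq J\cup T$. Every tag is a value of $F$. By Lemma 4.1(1) and (4), every element of $J$ is a value of a $J$-valued member of $\langle f_\varepsilon\rangle$. Hence $\mathrm{ran}(\mathcal D)=J\cup T$.

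Let $k=|J\cup T|$. For each $k$-element set $Y\subseteq X$, choose a permutation which sends $J\cup T$ to $Y$, and let $\Phi_Y$ be the conjugate of $\Phi$ by the corresponding inner automorphism. Then $\Phi_Y$ is an involution which moves only clones $\mathcal D$ with $\mathrm{ran}(\mathcal D)=Y$. The $\Phi_Y$ therefore have disjoint supports, and they generate an elementary Abelian 2-group of rank $\binom nk$.

Every element of this group fixes the clone generated by each constant operation, so only its identity is inner. For large $n$ we have $n^{1/3}\le k\le n/2$, and hence $\binom nk\ge2^k\ge2^{n^{1/3}}$. ∎

The construction needs room for many registers and markers, and it gives no information about small sets.

**Problem 6.1.** What is the least size of a set whose clone lattice has a non-inner automorphism? In particular, is every automorphism of the clone lattice on three elements inner?
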